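# Betti Numbers of Generic Initial Ideals Beyond the Corners

Claude

*Autonomous unpublished manuscript*

Throughout, $k$ is an infinite field and $S=k[x_1,\dots,x_n]$. For a finitely generated graded $S$-module $N$ we write $b_{i,j}(N)=\beta_{i,i+j}(N)$ for the entry in column $i$ and row $j$ of its Betti diagram. A nonzero entry $b_{i,j}$ is *extremal*, or a *corner*, if all other $b_{l,r}$ with $l\ge i$ and $r\ge j$ vanish. Bayer, Charalambous and Popescu [BCP99], refining [BS87], proved that the corners of a quotient $F/M$ of a free module do not change when $M$ is replaced by its reverse lexicographic generic initial module.

For $i\ge 1$ put
$$B_{i,j}(N)=\sum_{l\ge i}\ \sum_{r\ge j}\binom{l-1}{i-1}\binom{l-2+r-j}{r-j}\,b_{l,r}(N),$$
with the convention $\binom{-1}{0}=1$. In the first part of this paper we prove that
$$b_{i,j}(F/M)\ \le\ b_{i,j}(F/\operatorname{Gin}(M))\ \le\ B_{i,j}(F/M)$$
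at every position and in every characteristic. The left inequality is classical. At a corner the outer terms agree, and we recover the theorem of [BCP99]. The upper bound is optimal: however the rows $\ge q$ of the diagram are prescribed, some module attains it at all positions in those rows at once. In characteristic zero we also characterize equality.

The theorem on corners was extended to almost regular coordinates in [AH00] (see also [Tr01]) and to square-free initial ideals in [CV20]; for the multigraded situation see [Mc26]. Away from the corners, [CHH04] and [MS08] bound Betti numbers by annihilator numbers. We bound annihilator numbers by Betti numbers. The closest earlier work in this direction that we know is [EHU06], where one column of the diagram of an ideal of finite colength forces a power of $(x_1,\dots,x_l)$ into its initial ideal.

The second part concerns the symmetric, exterior and combinatorial shiftings $X^s$, $X^e$, $X^c$ of a simplicial complex $X$. The first two preserve corners [AH00], [AHH00]. A conjecture of Aramova, Herzog and Hibi, in the form recorded in [MH09], predicts that
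$$\beta_{i,j}(I_X)\le\beta_{i,j}(I_{X^s})\le\beta_{i,j}(I_{X^e})\le\beta_{i,j}(I_{X^c}).$$
The first inequality is proved in [AHH00] and the last in [MH09]. To our knowledge the middle one has remained open, and so has its consequence $\beta_{i,j}(I_X)\le\beta_{i,j}(I_{X^e})$. We prove this consequence in every characteristic, together with the same upper bound $B_{i,j}$ for $X^e$. In the last section we show that the middle inequality is false.

## 1. GINs and graded Betti numbers

Let $F$ be a graded free module with homogeneous basis $\epsilon_1,\dots,\epsilon_p$. Terms are compared first by degree. Within one degree, $x^a\epsilon_\mu>x^b\epsilon_\nu$ if the last nonzero entry of $a-b$ is negative, or if $a=b$ and $\mu<\nu$. For a graded submodule $M\subseteq F$ set
$$N=F/M,\qquad G=F/\operatorname{In}(M).$$
After a generic change of coordinates, $\operatorname{In}(M)$ is $\operatorname{Gin}(M)$. We call $\operatorname{In}(M)=\bigoplus J_\nu\epsilon_\nu$ *stable* if all the monomial ideals $J_\nu$ are stable. In characteristic zero $\operatorname{Gin}(M)$ is stable, since it is Borel-fixed ([Ei95, §15.9], [Pa96]).

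Write $S_l=S/(x_{l+1},\dots,x_n)$, and $P_{(l)}=P\otimes S_l$ for a graded module $P$. The *annihilator numbers* of $P$ are
$$\alpha_{l,j}(P)=\dim_k\,(0:_{P_{(l)}}x_l)_j,\qquad 1\le l\le n.$$
The coordinates are *almost regular* on $P$ if all the modules $(0:_{P_{(l)}}x_l)$ have finite length. Generic coordinates have this property. The following facts are known ([AH00], [CHH04], [MS08]).

**Lemma 1.1.** *a) $N_{(l)}$ and $G_{(l)}$ have the same Hilbert function for $0\le l\le n$, and $\alpha_{l,j}(N)=\alpha_{l,j}(G)$.*

*b) For $i\ge1$ one has $b_{i,j}(G)\le\sum_l\binom{l-1}{i-1}\alpha_{l,j}(N)$, with equality if $\operatorname{In}(M)$ is stable.*

**Proof.** In the reverse lexicographic order, taking initial modules commutes with adding $(x_{l+1},\dots,x_n)F$. The Hilbert functions of $P_{(l)}$ and $P_{(l-1)}$ determine $\alpha_{l,j}(P)$. This proves a).

Put $\tau_i(q)=\dim\operatorname{Tor}_i(G,S_q)_{i+j}$. The sequence $0\to S_q(-1)\to S_q\to S_{q-1}\to0$ gives
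$$\tau_1(q-1)\le \tau_1(q)+\alpha_{q,j}(G),\qquad \tau_i(q-1)\le \tau_i(q)+\tau_{i-1}(q)\quad(i\ge2).$$
By descending induction $\tau_i(q)\le\sum_{l>q}\binom{l-q-1}{i-1}\alpha_{l,j}(G)$, and $q=0$ is the inequality in b). In the stable case $\alpha_{l,j}(G)$ counts the minimal generators of $\operatorname{In}(M)$ of degree $j+1$ whose last variable is $x_l$. Equality is then the formula of Eliahou and Kervaire [EK90]. ∎

Let $(L_\bullet,\partial)$ be the minimal free resolution of $N$. The annihilator numbers can be computed from its dual.

**Proposition 1.2.** *Suppose that the coordinates are almost regular on $N$, and let $H=H^l(\operatorname{Hom}_S(L_\bullet,S_l))$. Then*
$$\alpha_{l,j}(N)=\dim_k\,(H/x_lH)_{-l-j}.$$

**Proof.** The long exact sequences just used show, by descending induction on $l$, that $\operatorname{Tor}_i^S(N,S_l)$ has finite length for $i\ge1$. Consider the spectral sequence
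$$\operatorname{Ext}^q_{S_l}(\operatorname{Tor}^S_i(N,S_l),S_l)\ \Longrightarrow\ H^{q+i}(\operatorname{Hom}_S(L_\bullet,S_l)).$$
For $i\ge1$ its terms vanish unless $q=l$. Hence $H\cong\operatorname{Ext}^l_{S_l}(N_{(l)},S_l)$. By local duality $H(-l)$ is the graded dual of $H^0_{\mathbf m}(N_{(l)})$. The cokernel of $x_l$ on the first module is dual to the kernel of $x_l$ on the second. That kernel is all of $(0:_{N_{(l)}}x_l)$, which has finite length. ∎

We say that the rows $\ge q$ of $N$ are *isolated* if, for every $l\ge1$, the image $\partial L_{l+1}$ lies in the submodule of $L_l$ generated in degrees $<l+q$. In other words, no basis element in those rows occurs in a syzygy.

**Theorem 1.3.** *Suppose that the coordinates are almost regular on $N$, for instance generic. Then*
$$\alpha_{l,j}(N)\le\sum_{r\ge j}\binom{l-2+r-j}{r-j}b_{l,r}(N),\tag{1}$$
*and for all $i\ge1$ and all $j$,*
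$$b_{i,j}(N)\le b_{i,j}(G)\le B_{i,j}(N).\tag{2}$$
*If $\operatorname{In}(M)$ is stable and the rows $\ge q$ of $N$ are isolated, then $b_{i,j}(G)=B_{i,j}(N)$ for all $i\ge 1$ and $j\ge q$. Conversely, in generic coordinates, if $b_{1,j}(G)=B_{1,j}(N)$ for all $j\ge q$, then the rows $\ge q$ are isolated.*

**Proof.** Let $C=\operatorname{Hom}_S(L_l,S_l)$, and let $Z'\subseteq Z\subseteq C$ be the coboundaries and the cocycles. The module $C/Z$ embeds in a free $S_l$-module, so $Z\cap x_lC=x_lZ$. By Proposition 1.2,
$$\alpha_{l,j}(N)=\dim\big(Z/(Z'+x_lZ)\big)_{-l-j}\le\dim(Z/x_lZ)_{-l-j}\le\dim(C/x_lC)_{-l-j}.$$
Now $C/x_lC=\bigoplus_r S_{l-1}(l+r)^{b_{l,r}}$, so the last dimension is the right side of (1). Lemma 1.1 gives the upper bound in (2). The lower bound is the usual semicontinuity of Betti numbers.

The rows $\ge q$ are isolated exactly when the dual differential vanishes on $\operatorname{Hom}_S(L_l,S)$ in degrees $\le-l-q$, for all $l\ge1$. Assume this, and let $j\ge q$. Then $Z=C$ in degrees $\le-l-j$. For $l\ge2$ the same condition, applied to $L_{l-1}$, gives $Z'_{-l-j}=0$. For $l=1$ minimality gives $Z'\subseteq x_1C$. In both cases (1) is an equality, and Lemma 1.1 b) applies.

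Conversely, suppose that the condition fails for some $l\ge1$. In generic coordinates the nonzero entries of $\partial$ remain nonzero in $S_l$. So the least degree $-l-j$ in which $Z$ differs from $C$ has $j\ge q$. In that degree $x_lZ=x_lC$, and $Z/x_lZ$ is a proper subspace of $C/x_lC$. Thus (1) is strict, and $b_{1,j}(G)<B_{1,j}(N)$. ∎

**Corollary 1.4** ([BCP99]). *$F/M$ and $F/\operatorname{Gin}(M)$ have the same extremal Betti numbers, in the same positions.*

**Proof.** Column $0$ is the same for both modules, by Lemma 1.1 a) with $l=0$. Suppose that $b_{l,r}(N)=0$ for all $(l,r)\ne(i,j)$ with $l\ge i$ and $r\ge j$. Then (2) shows that the two diagrams agree on this whole block. The same vanishing for $G$ implies it for $N$. ∎

The next theorem shows that $B_{i,j}$ is the exact maximum, even when any fixed number of rows above row $j$ is also known.

**Theorem 1.5.** *Let $q$ be an integer, and let $c_{l,r}$, for $1\le l\le n$ and $r\ge q$, be nonnegative integers, almost all zero. In any characteristic there is a module $N=F/M$ with $b_{l,r}(N)=c_{l,r}$ for these $l,r$, and such that*
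$$b_{i,j}(F/\operatorname{Gin}(M))=B_{i,j}(N)\qquad\text{for all } i\ge1,\ j\ge q.$$

**Proof.** After a shift we may take $q=1$. For $r\ge1$ and an ideal $\mathbf p$ generated by $l$ independent linear forms, put
$$D=D(l,r)=\operatorname{Ext}^l_S(S/\mathbf p^{r+1},S)(-l-r).$$
Its minimal resolution is the dual of that of $S/\mathbf p^{r+1}$. It lies in row $0$, except for its last term $S(-l-r)$. So the rows $\ge1$ are isolated, and their only nonzero entry is $b_{l,r}=1$.

Present $D$ minimally as $F/M$, in generic coordinates. Since $D$ is Cohen–Macaulay of codimension $l$, the sequence $x_n,\dots,x_{l+1}$ is regular on $D$. By Lemma 1.1 it is regular on $G$, so these variables do not occur in the minimal generators of $\operatorname{In}(M)$.

The module $D_{(l)}$ is the graded dual of $S_l/(x_1,\dots,x_l)^{r+1}$, placed in degrees $0,\dots,r$. Multiplication by $x_l$ maps onto each of its components of positive degree. Hence $D_{(l-1)}$ is concentrated in degree $0$, and so is $G_{(l-1)}$. Every summand of $\operatorname{Gin}(M)$ therefore has the form $(x_1,\dots,x_{l-1},x_l^a)\epsilon_\nu$, which is stable.

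Now take $N=\bigoplus D(l,r)^{c_{l,r}}$. Initial modules commute with direct sums, so Theorem 1.3 gives equality. ∎

**Remark 1.6.** Theorem 1.5 leaves the first row of the diagram free. We do not determine the best bound when the entire diagram is prescribed. For complete intersections of finite colength, that problem involves deciding how far the weak Lefschetz property can fail.

## 2. Exterior shifting and square-free monomial ideals

Let $X$ be a simplicial complex on $[n]=\{1,\dots,n\}$, with Stanley–Reisner ideal $I_X\subseteq S$. We write $X_W$ for its restriction to $W\subseteq[n]$, and take homology with coefficients in $k$. Hochster's formula [Ho77] says that the multigraded Betti numbers of $S/I_X$ lie in square-free degrees, and that
$$\beta_{i,W}(S/I_X)=\dim\widetilde H_{|W|-i-1}(X_W).$$

Let $E$ be the exterior algebra on $e_1,\dots,e_n$, and let $J_X\subseteq E$ be generated by the nonfaces of $X$. Kalai's exterior shifting [Ka02] is defined by $J_{X^e}=\operatorname{Gin}(J_X)$, for the reverse lexicographic order. Let $\alpha^e_{l,j}$ be the number of minimal nonfaces of $X^e$ that have $j+1$ elements and largest element $l+j$. The ideal $I_{X^e}$ is square-free strongly stable [AHH97], so by [AHH98]
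$$b_{i,j}(S/I_{X^e})=\sum_l\binom{l-1}{i-1}\alpha^e_{l,j}\qquad(i\ge1).\tag{3}$$
The symmetric shifting $X^s$ is defined in characteristic zero, and $I_{X^s}$ has the same graded Betti numbers as $\operatorname{Gin}(I_X)$ [AHH00]. Thus Section 1 applies to it.

For a graded ideal $J\subseteq E$ and a subspace $U\subseteq E_1$, put $P=E/J$ and $T=\operatorname{Sym}(U^*)$. Let $K(J,U)$ be the complex of free $T$-modules with terms
$$K_s=P_s^*\otimes T(-s)$$
and differential $\sum_a\iota(v_a)\otimes y_a$. Here $(v_a)$ and $(y_a)$ are dual bases of $U$ and $U^*$, and $\iota(v)$ is the transpose of multiplication by $v$. This is the dual of the Cartan complex used in [AHH97] and [AH00].

Let $t_i\in U^*$ be the restriction of the $i$th coordinate, and write $t^W=\prod_{i\in W}t_i$. For $J=J_X$ the complex has a basis of faces, with differential
$$[\sigma]\longmapsto\sum_{i\in\sigma}\pm\, t_i\,[\sigma\setminus i].$$
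We say that $U$ is *in general position* if any $\dim U$ of the forms $t_i$ are independent.

The key observation is that these complexes compute the Betti numbers over $S$, provided that the dimension of $U$ is matched to the degree.

**Lemma 2.1.** *Let $1\le m\le n$, and let $U$ be in general position, of dimension $n-m+1$. Sending a face $\sigma$ of $X_W$ to $t^{W\setminus\sigma}[\sigma]$ defines an isomorphism of complexes*
$$\bigoplus_{|W|=m}\widetilde C_{\bullet-1}(X_W)\ \cong\ K(J_X,U)_m,$$
*where $\widetilde C$ is the augmented chain complex. In particular*
$$\dim H_j(K(J_X,U))_m=b_{m-j,j}(S/I_X).$$

**Proof.** The map commutes with the differentials. Fix a face $\sigma$ with $s\le m$ elements, and consider the sets $W\supseteq\sigma$ with $m$ elements. For each such $W$, the $n-m$ forms $t_i$ with $i\notin W$ cut out a point of $\mathbb P(U)$. At this point $t^{W\setminus\sigma}$ is nonzero, while $t^{W'\setminus\sigma}$ vanishes for every $W'\ne W$. So these products are independent. Their number is $\binom{n-s}{m-s}=\dim T_{m-s}$, so they form a basis of $T_{m-s}$. The last assertion is Hochster's formula. ∎

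**Theorem 2.2.** *Suppose that $J_Y=\operatorname{In}(gJ_X)$ for some $g\in GL_n(k)$ and some monomial order on $E$. Then $b_{i,j}(S/I_X)\le b_{i,j}(S/I_Y)$ for all $i,j$. In particular this holds for $Y=X^e$.*

**Proof.** Let $m=i+j$; we may assume $1\le m\le n$. Write $h(J,U)=\dim H_j(K(J,U))_m$. Choose $U$ of dimension $n-m+1$ such that both $U$ and $g^{-1}U$ are in general position.

There is a one-parameter group $\lambda(z)$ of diagonal matrices such that the ideals $\lambda(z)gJ_X$ have limit $J_Y$ at $z=0$. The associated complexes form a complex of vector bundles on the affine line. By semicontinuity, for general $z$,
$$h(J_Y,U)\ \ge\ h(\lambda(z)gJ_X,U)=h(J_X,\,g^{-1}\lambda(z)^{-1}U).$$
The last subspace is in general position for $z=1$, and hence for general $z$. Apply Lemma 2.1 to both ends. ∎

For the upper bound, fix a generic basis $v_1,\dots,v_n$ of $E_1$. Set
$$K(m)=K(J_X,\langle v_m,\dots,v_n\rangle),$$
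a complex over $k[y_m,\dots,y_n]$. For $m\le n$ the sequence
$$0\to K(m)(-1)\xrightarrow{\ y_m\ }K(m)\to K(m+1)\to0$$
gives exact sequences
$$H_{j+1}(K(m+1))_{d+1}\longrightarrow H_j(K(m))_d\xrightarrow{\ y_m\ }H_j(K(m))_{d+1}.\tag{4}$$

**Lemma 2.3.** *Let $l\ge1$, $j\ge 0$ and $m=l+j\le n$.*

*a) $\alpha^e_{l,j}$ is the rank of $y_m:H_j(K(m))_j\to H_j(K(m))_{j+1}$.*

*b) For $1\le s\le l$,*
$$\dim H_j(K(m))_{j+s}\le\sum_{r\ge j}\binom{l-s-1+r-j}{r-j}b_{l,r}(S/I_X).$$

**Proof.** a) Let $Q=P/(v_{m+1},\dots,v_n)P$. By [MS08, Lemma 3.3],
$$\alpha^e_{l,j}=\dim\big((0:_Qv_m)/v_mQ\big)_j.$$
Directly from the definition, $H_j(K(m))_j$ is the kernel of $\iota(v_m)$ on $Q_j^*$. For $\xi$ in this kernel, $\xi\otimes y_m$ is a boundary exactly when $\xi\in\iota(v_m)Q_{j+1}^*$. So the rank in question is the dimension of the homology of $(Q^*,\iota(v_m))$ at $Q_j^*$, which is the number above.

b) Fix $l$. Put $f(s,j)=\dim H_j(K(l+j))_{j+s}$ if $l+j\le n$, and $f(s,j)=0$ otherwise. This convention is consistent with (4), since $K(n+1)_j$ is concentrated in degree $j$. For $1\le s<l$, sequence (4) gives
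$$f(s,j)\le f(s+1,j)+f(s,j+1),$$
and therefore $f(s,j)\le\sum_{r\ge j}f(s+1,r)$. By Lemma 2.1, $f(l,r)=b_{l,r}(S/I_X)$. The claim follows by descending induction on $s$. ∎

**Theorem 2.4.** *In any characteristic,*
$$\alpha^e_{l,j}\le\sum_{r\ge j}\binom{l-2+r-j}{r-j}b_{l,r}(S/I_X),\tag{5}$$
*and for all $i\ge1$ and all $j$,*
$$b_{i,j}(S/I_X)\le b_{i,j}(S/I_{X^e})\le B_{i,j}(S/I_X).$$

**Proof.** Lemma 2.3 with $s=1$ gives (5). Now use (3) and Theorem 2.2. ∎

As in Corollary 1.4, this contains the fact that exterior shifting preserves corners.

## 3. Examples

We first show that the coefficients in $B_{i,j}$ cannot be lowered even for square-free monomial ideals. Then we compare the two algebraic shiftings.

**Example 3.1.** Take any finite nonempty list of pairs $(l_a,r_a)$, repetitions allowed, with $l_a\ge2$ and $r_a\ge0$. Let $d=2+\max r_a$, and let $D$ be a large integer. Choose square-free monomials $f_{a,1},\dots,f_{a,l_a}$ of degree at least $d$, all in disjoint sets of variables, with
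$$\sum_{i\ge2}\deg f_{a,i}=D+l_a+r_a.$$
Put
$$f=\prod_af_{a,1},\qquad I_a=\frac{f}{f_{a,1}}\,(f_{a,1},\dots,f_{a,l_a}),\qquad I_X=\sum_aI_a,\qquad q=\deg f+D.$$

Each $I_a$ meets the sum of the others in $(f)$. So the minimal resolution of $I_X$ is the direct sum of the Koszul resolutions of the $I_a$, with the basis elements mapping to $f$ identified.

In the diagram of $S/I_X$, the last basis element of the $a$th Koszul complex lies in column $l_a$ and row $q+r_a$. Its other basis elements lie at least $d-1$ rows higher, hence in rows $<q$. Thus the rows $\ge q$ are isolated, and they carry an arbitrarily prescribed array in the columns $\ge2$. In characteristic zero, Theorem 1.3 shows that $\operatorname{Gin}(I_X)$ and $I_{X^s}$ attain the bound $B_{i,j}$ for all $j\ge q$.

If all the $l_a$ are equal to one number $l$, then $I_{X^e}$ attains the bound as well, in any characteristic. Indeed, by (5) we have $\alpha^e_{l',j}=0$ if $l'>l$, and also if $l'<l$ and $j\ge q$. Compare the numerators of the Hilbert series of $S/I_X$ and $S/I_{X^e}$, using (3). Modulo powers of $t$ with exponent less than $q+l$, we get
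$$(1-t^{-1})^{l-1}\sum_{j\ge q}\alpha^e_{l,j}\,t^{l+j}\equiv\sum_{r\ge q}b_{l,r}(S/I_X)\,t^{l+r}.$$
Multiplying by $(1-t^{-1})^{1-l}$, expanded in powers of $t^{-1}$, gives equality in (5) for $j\ge q$.

**Example 3.2.** Let $Y$ be the join of two octagons, a triangulated $3$-sphere. Let $V$ consist of four alternate vertices $a_1,\dots,a_4$ of the first octagon and four alternate vertices $a'_1,\dots,a'_4$ of the second. The restriction $\Gamma=Y_V$ is the graph $K_{4,4}$.

Assign one variable to each vertex of $V$, and two variables to each of the other eight vertices, so that $n=24$. We identify $V$ with its eight variables, and write $R$ for the set of the other sixteen. Let $\mu_v$ be the product of the variables assigned to the vertex $v$. Define $X$ by
$$I_X=(u_\sigma\mid\sigma\text{ a facet of }Y),\qquad u_\sigma=\prod_{v\notin\sigma}\mu_v.$$
The Alexander dual $X^\vee$ is $Y$ with the vertices outside $V$ doubled. Doubling a vertex does not change the homotopy type of a complex.

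For $1\le i\le5$, let $L_i$ be free on the faces $\sigma$ of $Y$ with $|\sigma|=5-i$. Give $[\sigma]$ the multidegree of $u_\sigma$, and put
$$\partial[\sigma]=\sum_v\pm\,\mu_v\,[\sigma\cup v],$$
with the signs of the simplicial coboundary. An orientation of $Y$ gives an augmentation $[\sigma]\mapsto\pm u_\sigma$ from $L_1$ onto $I_X$.

In the multidegree of a monomial $w$, this complex vanishes if $w\notin I_X$. Otherwise it is the augmented cochain complex of the link of the face $\{v: \mu_v\nmid w\}$, and that link is a sphere. So we have the minimal resolution of $I_X$. A face with $c$ vertices outside $V$ lies in row $19-c$, and the diagram of $S/I_X$ is
$$\begin{array}{r|cccccc}
 &0&1&2&3&4&5\\ \hline
0&1&-&-&-&-&-\\
17&-&64&64&16&-&-\\
18&-&-&64&48&8&-\\
19&-&-&-&16&8&1
\end{array}$$
The last row consists of the faces of $\Gamma$.

This construction was suggested by the dualities on complexes of square-free modules studied in [Ya04]. Behind the next proof lies the fact that $K_{4,4}$ is dependent in Kalai's $3$-hyperconnectivity matroid [Ka85], but independent in Whiteley's cofactor matroid [Wh96]. We verify what we need directly.

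**Theorem 3.3.** *Let $k$ have characteristic zero, and let $X$ be the complex of Example 3.2. Then $I_{X^s}$ has six minimal generators of degree $20$, while $I_{X^e}$ has only five. Hence the conjectured inequality $\beta_{i,j}(I_{X^s})\le\beta_{i,j}(I_{X^e})$ is false.*

**Proof.** The two numbers are $\sum_l\alpha_{l,19}(S/I_X)$, computed in generic coordinates, and $\sum_l\alpha^e_{l,19}$. By (1) and (5), only $l=3,4,5$ can contribute.

*The symmetric side.* The module $\operatorname{Hom}(L_l,S_l)$ begins in degree $-l-19$, and by minimality it has no coboundaries in that degree. By Proposition 1.2, $\alpha_{l,19}$ is therefore the dimension of the kernel of
$$[\sigma]^*\longmapsto\sum_{v\in\sigma}\pm\,\ell_v\,[\sigma\setminus v]^*$$
on the $k$-span of the faces of $\Gamma$ with $5-l$ elements. Here $\ell_v$ is the image of $\mu_v$, a generic linear form in $l$ variables.

For $l=5$ this dimension is $1$, and for $l=4$ it is $8-4=4$. For $l=3$ the kernel consists of the $4\times4$ matrices $(c_{p,q})$ with
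$$\sum_pc_{p,q}\,\ell_{a_p}=0\ \text{ for all } q,\qquad \sum_qc_{p,q}\,\ell_{a'_q}=0\ \text{ for all } p.$$
Four generic linear forms in three variables satisfy exactly one relation, up to scalars. So the kernel is spanned by the tensor product of the two relations. The total is $1+4+1=6$.

*The exterior side.* By Hochster's formula, $\widetilde H_{18}(X_W)$ is nonzero only for $W=[24]\setminus\sigma$ with $\sigma\in\Gamma$, and then it has dimension one. We claim that it maps isomorphically onto $\widetilde H_{18}(X)$.

Let $v\in\sigma$. The link of $v$ in $X_{W\cup v}$ has as its Alexander dual on $W$ the complex
$$\{\tau\subseteq W\mid\tau\cup(\sigma\setminus v)\in X^\vee\}.$$
Up to doubling vertices, this is the sphere $\operatorname{lk}(\sigma\setminus v,Y)$ with the vertex $v$ deleted, so it is acyclic. By Alexander duality the link is acyclic too. The Mayer–Vietoris sequence then shows that $X_W\subseteq X_{W\cup v}$ induces an isomorphism on homology. The claim follows by adding the vertices of $\sigma$ one at a time.

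Fix $l\in\{3,4,5\}$. Put $m=19+l$, $T=k[y_m,\dots,y_{24}]$ and $H=H_{19}(K(m))$. Let $\varphi$ be a cocycle representing a generator of $\widetilde H^{18}(X)$. The rule $[\tau]\mapsto\varphi(\tau)\,t^\tau$, for faces $\tau$ of $X$ with $19$ elements, kills boundaries. It therefore induces a degree-preserving $T$-linear map
$$\Phi:H\longrightarrow T.$$
By Lemma 2.1 and the claim, $\Phi$ carries a basis of $H_m$ to nonzero multiples of the products $t^{[24]\setminus\sigma}$, where $\sigma\in\Gamma$ and $|\sigma|=5-l$. These products are independent, by the proof of Lemma 2.1. So $\Phi$ is injective on $H_m$.

The diagram has no rows below row $19$. Hence (4) and Lemma 2.3 b) show that $y_m:H_d\to H_{d+1}$ is injective for $20\le d<m$. By Lemma 2.3 a),
$$\alpha^e_{l,19}=\dim y_mH_{19}=\dim y_m^{\,l}H_{19}=\dim\Phi(H_{19}).$$
Moreover, for every $f\in\Phi(H_{19})$, the form $y_m^{\,l}f$ is a linear combination of the products $t^{[24]\setminus\sigma}$.

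For $l=5$ the ring $T$ has one variable, so $\alpha^e_{5,19}\le1$. For $l=3,4$ the forms $y_m$ and $t_i$ are pairwise nonproportional. Every product above is divisible by $t^R$, which has degree $16$. Hence $f=t^Rf'$ with $f'$ a cubic. For $l=4$ there are two variables, so $\alpha^e_{4,19}\le4$.

For $l=3$, the forms $t_{a_p}$ and $t_{a'_q}$ define eight general lines $A_p$ and $A'_q$ in the plane. An edge $\sigma$ of $\Gamma$ has only one vertex on each side. So each sextic $t^{V\setminus\sigma}$ vanishes at the twelve points $A_p\cap A_{p'}$ and $A'_q\cap A'_{q'}$. Since $y_m$ vanishes at none of these points, $f'$ vanishes at all of them.

No nonzero cubic does so. By semicontinuity it suffices to check this when $A_1$ passes through $A'_1\cap A'_2$ and the lines are otherwise general. Then $A_1$ contains four of the points, so it is a component of the cubic. The residual conic contains three points of $A'_3$ and three points of $A'_4$, so it is $A'_3\cup A'_4$. But this conic misses $A_2\cap A_3$. Therefore $\alpha^e_{3,19}=0$.

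Finally, Theorem 2.2 and (3) give $\alpha^e_{4,19}+4\alpha^e_{5,19}\ge b_{4,19}(S/I_X)=8$. So both upper bounds are attained, and the total is $1+4+0=5$. ∎

By Lemma 1.1 and (3), row $19$ of the diagram reads $6,18,19,8,1$ for $S/I_{X^s}$ and $5,16,18,8,1$ for $S/I_{X^e}$. The complex $X$ has high dimension, and we do not decide the corresponding question for graphs.
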